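\documentclass{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cE{{\cal E}}
\def\cV{{\cal V}}
\def\bk{{\bf k}}
\def\br{{\bf r}}
\def\Real{{\rm Re}\,}
\def\pf{\noindent{\it Proof.} }
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{Searching for Massive Black Hole Binaries with a Statistic that has no Secondary Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Searches for massive black hole binaries in LISA data use annealing, swarms or template banks because the likelihood has many secondary maxima. We show that for loud inspirals none of these is needed. We remove a trial phase from the data and measure the mean absolute spread in time of what remains. For a signal with of order $N$ cycles in Gaussian noise, this statistic has, with high probability, exactly one stationary point in the entire prior range of masses and coalescence time, once the signal to noise ratio exceeds a constant times $N^{1/4}$. The exponent does not depend on the number of phase parameters, and no statistic quadratic in the data can slope towards the source at a smaller exponent. For long inspirals at low frequency, the line of sight then follows from a $5\times5$ eigenvalue problem. Together these steps give a deterministic algorithm that reaches the global maximum of the likelihood over all nine parameters in $O(N\ln^2N)$ operations, with errors described by the Fisher matrix. The results are proved for a stationary phase model of the inspiral. The constants are not evaluated and no simulations are reported.
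\end{abstract}

\maketitle

\section{Introduction}
The inspirals of massive black hole binaries will be among the loudest signals seen by the Laser Interferometer Space Antenna, LISA~\cite{LISA}. They must be found early if the merger is to be observed by other instruments, and they must be fitted accurately if weaker sources are to be seen underneath them. The difficulty is the shape of the likelihood. Its main peak fills a tiny fraction of the prior and is surrounded by secondary maxima, and these do not go away as the signal to noise ratio (SNR) grows.

In the first Mock LISA Data Challenge, Cornish and Porter~\cite{CP} dealt with this by running Metropolis-Hastings chains on the ${\cal F}$-statistic~\cite{jks}, with a rising cut-off frequency and a thermostat to free the chains from secondary maxima. They recovered the masses, coalescence time and sky position in four data sets. Later pipelines are much faster and cover more physics. They use tempered chains, differential evolution, mesh refinement or trained networks~\cite{CS,C22,Katz,DBM,SBI}. For longer signals there are semi-coherent hierarchies~\cite{BM,FWM} and pruned trees~\cite{KZ}, which can reach fainter sources than we consider. Statistics have also been designed to suppress secondary peaks~\cite{Chua}, or to collect power that is spread over many delays~\cite{EMRI}. All of these methods still explore a surface with many extrema. To our knowledge none of them comes with a proof that it finds the global maximum at a cost close to that of filtering one template.

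Here we give an algorithm for which this can be proved. Let $N$ be of the order of the number of cycles in the band, and let $\rho$ be the SNR. There are three results.
\begin{enumerate}
\item If $\rho^2$ exceeds a constant times $\sqrt N$, one fixed statistic has a unique stationary point over the whole prior, and this point is close to the source (Theorem~\ref{th:one}). No model of the detector response is needed, and the data may contain an arbitrary unmodelled component whose norm is a small fixed fraction of $\rho$.
\item The threshold $\sqrt N$ is optimal, up to the constant, among quadratic statistics whose slope points to the source (Proposition~\ref{pr:sharp}).
\item At the same threshold, for long inspirals at low frequency, the global Maximum Likelihood Estimate (MLE) of all nine parameters is found in $O(N\ln^2N)$ operations (Theorem~\ref{th:two}).
\end{enumerate}

The idea of penalizing the spread in time of a correlation is not ours. It is used against cycle skipping in seismic inversion~\cite{LM,WG,Symes24}, and is related to radar autofocus~\cite{Fienup}. The closest theorem that we know is due to Symes~\cite{Symes}. It concerns a single travel time parameter, and shows that every stationary point of such a penalty is near the truth if the norm of the noise is below $(\sqrt5-1)/2$ times that of the signal. We treat any number of phase parameters, prove uniqueness, and allow Gaussian noise whose norm exceeds that of the signal by a factor of order $N^{1/4}$. Fast estimators for polynomial phases also exist~\cite{PF}, but they multiply more copies of the data together as the degree rises, and lose sensitivity accordingly. Our sky estimator adapts the cross relation of blind channel identification~\cite{XLTK}, which is a form of null stream~\cite{GT}. What we add is a proof that the annual motion of LISA makes its solution unique for every source orientation.

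The paper is arranged as follows. Section~\ref{sec:method} sets out the signal model, the statistic and the four stages of the search. Section~\ref{sec:analysis} states and proves the results, first for the phase parameters and then for the full parameter set.

\section{The Search Algorithm.}\label{sec:method}
We work in a band $f_0\le f\le Bf_0$ with $B$ fixed. Put $z=f/f_0$ and map the band linearly onto $0\le x\le2\pi$. There are $n$ frequency bins $x_j=j\delta$, where $\delta=2\pi/n$, and we identify a function $g(x)$ with the vector $\sqrt\delta\,g(x_j)$. The whitened data in the two channels are
\beq
S=h+\zeta+W,\qquad h=\rho\,a(x)\,e^{i\Psi_{\theta_0}(x)},\qquad \rho=\|h\|.
\eeq
The entries of $W$ are independent complex Gaussians of unit variance, so the log-likelihood is $-\|S-h\|^2$ and the conventional SNR is $\sqrt2\rho$. The fixed vector $\zeta$ stands for anything unmodelled, such as higher harmonics or other sources. The amplitude $a(x)\in\mathbb C^2$ contains the detector response. The phase is
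\beq
\Psi_\theta=\sum_{i=1}^d\theta_iz^{\gamma_i}+\chi_\theta ,\qquad \gamma_1=1,\qquad \theta\in\Theta,
\eeq
where $\theta_1=2\pi f_0t_c$. It lies in a fixed space $\cV$ spanned by finitely many non-constant functions $z^\gamma(\ln z)^m$, which include the distinct powers $z^{\gamma_i}$. We write $|v|$ for the Euclidean norm of the coefficients of $v\in\cV$. The prior range $\Theta$ is compact and convex, and lies in $|\theta|\le N$.

Fix a smooth taper $0\le w\le1$ that vanishes near the ends of the band, and a number $\Lambda$. For some $1\le K\le N$ and a small constant $\eta$ we assume
\begin{eqnarray}
|a^{(m)}|\le\Lambda K^m\quad(m=0,1,2),\qquad \|wa\|\ge1/\Lambda, \label{A1}\\
|\chi_\theta|\le N,\qquad|\partial_\theta\chi_\theta|\le\eta,\qquad|\partial^2_\theta\chi_\theta|,\ |\partial^3_\theta\chi_\theta|\le\eta/K, \label{A2}\\
n=\lceil N/\eta\rceil,\qquad\|\zeta\|\le\eta\rho,\qquad \rho^2\ge\eta^{-2}\,\ell\sqrt n . \label{A3}
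\end{eqnarray}
Here $\ell\ge1$ sets the failure probability $e^{-\ell}$. Throughout, $c$, $C$ and the constants implied by $\lesssim$, $\gtrsim$ and $O$ depend only on $\Lambda$, $\cV$, $B$ and $w$. We choose $\eta$ last, small in terms of these, and operation counts may also depend on it. The final condition in (\ref{A3}) then reads $\rho^2\ge{\rm const}\times\ell\sqrt N$.

For a non-spinning binary $d=3$ and $\gamma=(1,-5/3,-1)$, and $\chi_\theta$ holds the terms of 1.5 post-Newtonian order and above~\cite{BIOPS}. Let $\nu$ be the symmetric mass ratio and $v_0=(\pi Mf_0)^{1/3}$, with $G=c=1$. The ratio $\theta_3^5/\theta_2^3\propto\nu^{-2}(3715/756+55\nu/9)^5$ has non-zero derivative for $\nu\le1/4$, so $(\theta_2,\theta_3)$ are coordinates for the masses. They scale as $v_0^{-5}$ and $v_0^{-3}$, while $\chi_\theta=O(v_0^{-2})$. On a prior with bounded ratios of masses we therefore have $\partial_\theta\chi_\theta=O(v_0)$, with smaller higher derivatives. After a smooth extension of $\chi_\theta$ to the convex hull, (\ref{A2}) holds with $K=1$ for small $v_0$. One may instead leave every coefficient free and set $\chi_\theta=0$, which allows for spins. The motion of LISA gives $K=1$, and larger $K$ allows modulations with of order $K$ cycles, such as precession. The condition on $n$ says that the record is a fixed multiple longer than the range of delays. A shorter record can be lengthened with simulated noise.

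To define the statistic, remove a trial phase from the data and take the unitary discrete Fourier transform $\widehat y_\theta(\tau)$ of the result. The integer $\tau$, taken modulo $n$, measures time. We set
\begin{eqnarray}
y_\theta=we^{-i\Psi_\theta}S,\qquad \cE(\theta)=\sum_\tau\varphi(\tau)\,|\widehat y_\theta(\tau)|^2,\label{stat}\\
\varphi=\sqrt{\tau_0^2+\sigma^2},\qquad\sigma(\tau)=\frac2\delta\sin\frac{\delta\tau}2 .
\end{eqnarray}
The weight $\varphi$ is a smoothed and periodic version of $|\tau|$. The correct phase compresses the chirp into a pulse at $\tau=0$, so we look for a minimum. The choice of $|\tau|$ matters because its slope is bounded but does not decay. The first property limits the noise in $\nabla\cE$, and the second lets the signal be felt from any distance. Two FFTs per channel give $\cE$ and its gradient. The width $\tau_0$, and a radius $\lambda_*$ used below, are constant multiples of $K$.

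The last three stages of the search use the LISA response, and for these we take $K=1$. Let $\bk$ be the unit vector towards the source. The distance, inclination, polarization and phase are encoded in a complex symmetric traceless tensor $H$ with $H\bk=0$. Let $\alpha_\theta(x)$ be the orbital phase of LISA when the signal passes through the frequency $x$, and put $\br=(\cos\alpha,\sin\alpha,0)$. In the circular channels $(A\pm iE)/\sqrt2$ the templates are
\beq\label{model}
h(\theta,\bk,H)=e^{i\Psi_\theta}\left[b_\theta\,e^{i\omega\,\bk\cdot\br(\alpha_\theta)}F(\alpha_\theta;H)+R_{\theta,\bk}H\right].
\eeq
The first term is the Low Frequency Approximation~\cite{cutler}. The real envelope $b_\theta(x)$ contains the factor $f^{-7/6}$, the whitening, and the tapers at the ends of the observation. The Doppler factor is $\omega=2\pi f\times1\,{\rm AU}$. With $R_y$ and $R_z$ denoting rotations, the antenna patterns $F=(F_+,F_-)$ of the cartwheeling constellation are
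\beq\label{antenna}
\fl F_\pm={\bf u}_\pm^TH{\bf u}_\pm,\qquad{\bf u}_+=R_z(\alpha)R_y(\pi/3)R_z(-\alpha)(1,i,0)^T,\qquad{\bf u}_-=\overline{{\bf u}_+}.
\eeq
The linear map $R_{\theta,\bk}(x)$ is the rest of the response, including finite armlength effects~\cite{RCP,MBD}. We assume the following for all $\theta\in\Theta$.
\begin{itemize}
\item[(a)] The functions $\omega$, $b_\theta$, $b_\theta'$ and $b_\theta''$ are bounded by $\Lambda$, and $\|wb_\theta\|\ge1/\Lambda$.
\item[(b)] We have $\alpha_\theta={\rm const}+\beta\Psi_\theta'$ with $|\beta|\le\Lambda/N$ and $N\ge1/\eta$, and $\alpha_\theta$ varies by at least $1/\Lambda$ across the band.
\item[(c)] The first three $\theta$ derivatives of $b_\theta$ are at most $\eta$. So are $R_{\theta,\bk}$, its first two derivatives in $x$, and its first three in $(\theta,\bk)$.
\end{itemize}
In words, the source has many cycles, stays in the band for a fixed fraction of a year, and lies well below the transfer frequency. This is the type of source in Challenge 1.2.2 of Reference~\cite{CP}.

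The search runs as follows. The constants $\kappa\le1/2$ and $r_0$ are fixed in the proofs.

{\it Stage 1.} Start anywhere in $\Theta$ with $r=2N$. While $r\ge2\lambda_*$, apply the rule of Goffin~\cite{Goffin},
\beq\label{descent}
\theta\leftarrow\Pi_\Theta\left(\theta-\frac{\kappa r}2\frac{\nabla\cE}{|\nabla\cE|}\right),\qquad r\leftarrow r\sqrt{1-3\kappa^2/4}.
\eeq
Here $\Pi_\Theta$ is the projection onto $\Theta$, and $\theta$ is not moved if the gradient vanishes. Call the result $\theta^{(1)}$.

{\it Stage 2.} With $\alpha_j=\alpha_{\theta^{(1)}}(x_j)$, form the Hermitian form
\beq\label{null}
\fl {\cal M}(G)=\sum_j\left\{\left|S_{j+}F_-(\alpha_j;G)-S_{j-}F_+(\alpha_j;G)\right|^2-|F(\alpha_j;G)|^2\right\}
\eeq
on the five dimensional space of symmetric traceless tensors $G$. Let $\widehat H$ be its lowest unit eigenvector, and let $\widehat\bk$ be the lowest unit eigenvector of $\Real(\widehat H^\dagger\widehat H)$.

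{\it Stage 3.} For each of the two directions $\pm\widehat\bk$, form $\widehat a=b\,e^{\pm i\omega\widehat\bk\cdot\br}F(\alpha;\widehat H)$ at $\theta^{(1)}$. Minimize (\ref{stat}) for the single channel data $\widehat a_j^\dagger S_j$ over the part of $\Theta$ within $2\lambda_*$ of $\theta^{(1)}$.

{\it Stage 4.} For each direction, fit $H$ by linear least squares, as in the ${\cal F}$-statistic. Then maximize the likelihood of the complete model (\ref{model}) within a distance $r_0$ of this point, measuring $H$ in units of its fitted norm. Return both points, ranked by likelihood.

The optimizations in Stages 3 and 4 use projected gradient steps with a line search. The Low Frequency Approximation only supplies a starting point, so the bias that it caused in Reference~\cite{CP} does not enter the final estimate.

\section{Analysing the Search.}\label{sec:analysis}
We first treat Stage 1, then show that its threshold cannot be lowered, and finally treat the remaining stages.

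\subsection{The Masses and the Time to Coalescence.}
Call $\theta\in\Theta$ stationary if $\nabla\cE(\theta)\cdot(\theta'-\theta)\ge0$ for all $\theta'\in\Theta$. This includes every point where the gradient vanishes and every local minimum on the boundary.

\begin{theorem}\label{th:one}
There are constants $C_1,C_2,c_1,\kappa>0$ such that, with $\lambda_*=C_1K$, $\tau_0=C_2K$ and $\eta$ small enough, the following holds under (\ref{A1})--(\ref{A3}) with probability at least $1-e^{-\ell}$. For all $\theta\in\Theta$, with $\lambda=|\theta-\theta_0|$,
\begin{eqnarray}
(\theta-\theta_0)\cdot\nabla\cE(\theta)\ge c_1\rho^2\lambda\qquad&{\rm if}\ \lambda\ge\lambda_*,\label{radial}\\
\nabla^2\cE(\theta)\ge(c_1\rho^2/\tau_0)\,I&{\rm if}\ \lambda\le4\lambda_*.\label{convex}
\end{eqnarray}
The statistic $\cE$ has exactly one stationary point in $\Theta$, and it lies within $\lambda_*$ of $\theta_0$. From any start, Stage 1 ends within $2\lambda_*$ of $\theta_0$ after $O(\ln 2N)$ steps.
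\end{theorem}

We begin with the derivatives of $\cE$. Let $D$ be the operator that multiplies the Fourier component $e^{i\tau x}$ by $\tau$, so that $\cE=\langle y_\theta,\varphi(D)y_\theta\rangle$. Only the values of the phase on the support of $w$ matter. We may therefore multiply all functions in $\cV$ by a fixed cut-off and treat them as smooth and periodic. For $v\in\cV$ define
\beq
A_v=i[\varphi(D),v],\qquad A_{v\tilde v}=i[A_v,\tilde v].
\eeq
If $\theta$ moves along a line and $v=\dot\Psi_\theta$, then $\dot y_\theta=-ivy_\theta$, and so
\beq\label{derivs}
\dot\cE=-\langle y_\theta,A_vy_\theta\rangle,\qquad\ddot\cE=\langle y_\theta,(A_{vv}-A_{\dot v})y_\theta\rangle .
\eeq
For small $\eta$ we have $\delta\tau_0\le1$. Since $|\sigma'|\le1$, $|\sigma''|\le\delta$ and $|\sigma'''|\le\delta^2$, the chain rule gives
\beq\label{phibounds}
\fl |\varphi'|\le1,\quad|\varphi''|\lesssim\tau_0^{-1},\quad|\varphi'''|\lesssim\tau_0^{-2},\quad\int_0^n|\varphi''|\lesssim1,\quad\int_0^n|\varphi'''|\lesssim\tau_0^{-1}.
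\eeq
Expand $v=\sum_m\widehat v_me^{imx}$, where the coefficients decay rapidly, and use $\varphi(D)e^{imx}=e^{imx}\varphi(D+m)$. This gives $A_v=\sum_mi\widehat v_me^{imx}[\varphi(D+m)-\varphi(D)]$, and a similar formula with second differences for $A_{v\tilde v}$. By Taylor's theorem, in operator norm,
\beq\label{symbol}
\fl A_v=v'\varphi'(D)+O(|v|/\tau_0),\qquad A_{v\tilde v}=v'\tilde v'\varphi''(D)+O(|v||\tilde v|/\tau_0^2).
\eeq
In particular $\|A_v\|\lesssim|v|$ and $\|A_{v\tilde v}\|\lesssim|v||\tilde v|/\tau_0$.

\begin{lemma}\label{le:clean}
If $S=h$, then (\ref{radial}) and (\ref{convex}) hold with $2c_1$ in place of $c_1$, for one channel or two. If there is one channel and $a$ is real up to a constant phase, then also $\nabla\cE(\theta_0)=0$.
\end{lemma}

\pf Take $\rho=1$. Put $\Delta=\Psi_\theta-\Psi_{\theta_0}$ and $y=wae^{-i\Delta}$. By (\ref{A2}), $|\Delta|=\lambda(1+O(\eta))$. The implied constants in this proof do not depend on $C_1$ or $C_2$. We first note that
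\beq\label{coercive}
\|v'y\|\gtrsim|v|\qquad(v\in\cV).
\eeq
Indeed, if $|v|=1$ then $v'$ is a non-zero analytic function on the band. By compactness of the unit sphere of $\cV$, we have $|v'|\ge c$ outside a bounded number of intervals, whose total length can be made as small as we like by reducing $c$. Since $n$ is large, (\ref{A1}) shows that these intervals carry less than half of $\|y\|^2$.

Suppose that $\lambda\ge\lambda_*$ and $\tau_0\ge\lambda_*$. Let $g=\delta^{-1}\sin(\delta D)y$, which is $-i$ times the centred difference quotient of $y$. As $\sigma\sigma'=\delta^{-1}\sin\delta\tau$, we have $\varphi'(D)y=\varphi(D)^{-1}g$. From $|y''|\lesssim\lambda^2$ and $\delta\lambda\lesssim\eta$ we get
\beq\label{gy}
g=-iy'+O(\delta\lambda^2)=-\Delta'y+O(K+\eta\lambda).
\eeq
By (\ref{coercive}), $\lambda\lesssim\|g\|\lesssim\lambda$ if $C_1$ is large and $\eta$ is small. The operator $\sigma(D)$ has the same modulus as a forward difference quotient, so $\|\sigma(D)g\|\lesssim\sup|y''|\lesssim\lambda^2$. Hence $\|\varphi(D)g\|\lesssim\lambda(\tau_0+\lambda)$. Two applications of the Cauchy-Schwarz inequality give
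\beq\label{main}
\langle g,\varphi(D)^{-1}g\rangle\ge\frac{\|g\|^4}{\langle g,\varphi(D)g\rangle}\ge\frac{\|g\|^3}{\|\varphi(D)g\|}\gtrsim\frac{\lambda^2}{\tau_0+\lambda}.
\eeq
We also have $\|\varphi'(D)y\|\le\min(\|y\|,\|g\|/\tau_0)\lesssim\lambda/(\tau_0+\lambda)$.

The radial derivative is given by (\ref{derivs}) with $v=(\theta-\theta_0)\cdot\partial_\theta\Psi_\theta$, and $|v-\Delta|\le2\eta\lambda$. By (\ref{gy}), $-v'y=g+O(K+\eta\lambda)$. Using (\ref{symbol}) and (\ref{main}),
\begin{eqnarray}
(\theta-\theta_0)\cdot\nabla\cE&=-\Real\langle v'y,\varphi'(D)y\rangle+O(\lambda/\tau_0)\nonumber\\
&\ge\frac{\lambda}{\tau_0+\lambda}\,(c\lambda-CK-C\eta\lambda)-\frac{C\lambda}{\tau_0}.
\end{eqnarray}
Now $\lambda/\tau_0\le(2/\lambda_*)\lambda^2/(\tau_0+\lambda)$. So for large $C_1$ and small $\eta$ the right side is at least a constant times $\lambda^2/(\tau_0+\lambda)\ge\lambda C_1/(C_1+C_2)$. This proves (\ref{radial}), and fixes $C_1$ independently of $C_2\ge C_1$.

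Next suppose that $\lambda\le4\lambda_*$, so that $\|\sigma(D)y\|\lesssim\lambda_*$. As $\varphi''(0)=1/\tau_0$, the bound on $\varphi'''$ and periodicity give $|\varphi''-1/\tau_0|\lesssim|\sigma|/\tau_0^2$. Along a unit direction in $\theta$ we have $1\lesssim|v|\lesssim1$ and $|\dot v|\le\eta/K$. Then (\ref{derivs}), (\ref{symbol}) and (\ref{coercive}) give
\beq
\ddot\cE\ge\frac{\|v'y\|^2}{\tau_0}-\frac{C\lambda_*}{\tau_0^2}-\frac{C\eta}K\ge\frac c{\tau_0},
\eeq
on choosing $C_2$ large and then $\eta$ small. This proves (\ref{convex}).

Finally, $A_v$ is $i$ times a real antisymmetric matrix, so $\langle y,A_vy\rangle=0$ for real $y$. \done

The noise has to be controlled over the whole prior at once. Write $\mu=h+\zeta$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm.

\begin{lemma}\label{le:noise}
Let $Q_p$ be Hermitian matrices indexed by a subset of a unit cube of bounded dimension. Suppose that $\|Q_p\|\lesssim1$, $\|Q_p-Q_q\|\lesssim n|p-q|$ and $\|Q_p-Q_q\|_2^2\lesssim n|p-q|$. Then under (\ref{A3}), with probability at least $1-e^{-\ell}$,
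\beq\label{noise}
\sup_p\left|\langle S,Q_pS\rangle-{\rm tr}\,Q_p-\langle\mu,Q_p\mu\rangle\right|\lesssim\eta\rho^2 .
\eeq
The same holds simultaneously for any bounded number of such families.
\end{lemma}

\pf The quantity to be bounded is $X(Q)=\langle W,QW\rangle-{\rm tr}\,Q+2\Real\langle Q\mu,W\rangle$, which is linear in $Q$. Diagonalize $Q$, and apply Bernstein's inequality for sums of exponential variables~\cite{Vershynin} and the Gaussian tail bound. With probability at least $1-4e^{-s}$,
\beq
|X(Q)|\lesssim\|Q\|_2\sqrt s+\|Q\|(s+\rho\sqrt s).
\eeq
We use a chaining argument. Take $2^{-i}$-nets of the index set for $i\ge0$, and link each point of a net to the nearest point of the previous one. Level $i$ has at most $e^{C(i+1)}$ links. Each link is a matrix with $\|Q\|_2\lesssim2^{-i/2}\sqrt n$ and $\|Q\|\lesssim\min(1,2^{-i}n)$. The matrices at level zero obey the same bounds. Use $s=\ell+C'(i+1)$ at level $i$, with $C'$ large enough that all the failure probabilities sum to less than $e^{-\ell}$. Summing over levels, with $L=\ell+\ln n$, gives
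\beq
\sup_p|X(Q_p)|\lesssim\sqrt{n\ell}+L\ln n+\rho\sqrt L\ln n .
\eeq
Since $L\ln^2n\lesssim\ell\sqrt n\le\eta^2\rho^2$, the lemma follows. \done

\noindent{\it Proof of Theorem~\ref{th:one}.} Let $v,\tilde v$ run over a basis of $\cV$, and let $A$ be $A_v$ or $\tau_0A_{v\tilde v}$. Consider the matrices
\beq\label{family}
Q_\Psi=we^{i\Psi}Ae^{-i\Psi}w,\qquad\Psi\in\cV,\quad|\Psi|\le2N .
\eeq
They have bounded norm. Their diagonals vanish, so they are traceless. Let $m$ be the cyclic distance between two bins. Summing by parts twice, or three times, and using (\ref{phibounds}), we find that the corresponding entry of $\varphi(D)$ is $O(n^{-1}(\delta m)^{-2})$, and also $O(n^{-1}\tau_0^{-1}(\delta m)^{-3})$. Each commutator multiplies this entry by $O(\delta m)$. So in both cases the entries of $A$ are $O(1/m)$.

If $\Psi$ changes by an element of norm $s$, then $Q_\Psi$ changes by $O(s)$ in operator norm, and each entry changes by $O(\min(1/m,s\delta))$. The squared Hilbert-Schmidt norm of the change is therefore at most a constant times
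\beq
n\sum_{m\ge1}\min(m^{-2},s^2\delta^2)\lesssim ns\delta\lesssim s .
\eeq
Lemma~\ref{le:noise} applies, with $p$ equal to the coefficients of $\Psi/4N$. In addition $|\langle\mu,Q_\Psi\mu\rangle-\langle h,Q_\Psi h\rangle|\lesssim\eta\rho^2$. By (\ref{derivs}), the noise and $\zeta$ together change $\nabla\cE$ by $O(\eta\rho^2)$ and $\nabla^2\cE$ by $O(\eta\rho^2/\tau_0)$, uniformly on $\Theta$. For small $\eta$, Lemma~\ref{le:clean} gives (\ref{radial}) and (\ref{convex}). We also get $|\nabla\cE|\lesssim\rho^2$.

Taking $\theta'=\theta_0$ in the definition, (\ref{radial}) excludes stationary points with $\lambda\ge\lambda_*$. On the rest of $\Theta$, which is convex, $\cE$ is strictly convex and so has at most one. The global minimum provides one.

For $\lambda\ge\lambda_*$, the cosine of the angle between $\nabla\cE$ and $\theta-\theta_0$ is at least a constant $\kappa$, which we may take to be at most $1/2$. We claim that (\ref{descent}) preserves the inequality $\lambda\le r$. The projection does not increase $\lambda$. If $\lambda_*\le\lambda\le r$, the new squared distance is at most
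\beq
\lambda^2-\kappa^2r\lambda+\kappa^2r^2/4\le(1-3\kappa^2/4)r^2,
\eeq
as we see by checking the convex left side at $\lambda=0$ and $\lambda=r$. If $\lambda<\lambda_*\le r/2$, the new distance is at most $3r/4$, which is also less than the new $r$. This proves the claim, and $r$ falls geometrically. \done

\subsection{The Signal to Noise Threshold.}
Call a statistic quadratic if at each $\theta$ it has the form $\langle S,QS\rangle+\Real\langle g,S\rangle+{\rm const}$, with $Q$ Hermitian. This includes $\cE$, the log-likelihood, the ${\cal F}$-statistic at any fixed heat or cut-off frequency, and semi-coherent sums of power. None of these can obey (\ref{radial}) at a lower order of SNR, even if the amplitude and the masses are known.

\begin{proposition}\label{pr:sharp}
Let $N\ge8$ and $\zeta=\chi_\theta=0$, and fix an amplitude with $|a|\le\Lambda$. Let $U$ be a differentiable quadratic statistic and fix a point $\theta$. For integers $m$ with $N/4\le|m|\le N/2$, consider the source at $\theta_0=\theta-(m,0,\ldots,0)$. If for each of these sources $\partial U/\partial\theta_1$ at $\theta$ has the sign of $m$ with probability at least $3/4$, then $\rho^2\gtrsim\sqrt N$.
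\end{proposition}

\pf We may rescale $U$ and choose the time unit so that a unit step in $\theta_1$ shifts $\tau$ by a fixed amount, as follows. Such a step multiplies the signal by $e^{-iz}$, which is $e^{-i\beta_0x}$ up to a constant phase, with $\beta_0=(B-1)/2\pi$. Call the resulting signals $h_m$. The numbers $\beta_0m$ are separated by $\beta_0$ and, for small $\eta$, lie in an interval shorter than $n/2$. The large sieve inequality~\cite{MV} states that $\sum_m|\sum_{j=1}^nc_je^{2\pi ijt_m}|^2\le(n+1/s)\sum_j|c_j|^2$ when the $t_m$ are separated by $s$ modulo one. With $t_m=\beta_0m/n$ it gives
\beq\label{sieve}
\sum_m|\langle g,h_m\rangle|^2\lesssim\rho^2\|g\|^2,\qquad\sum_{m'}|\langle h_m,h_{m'}\rangle|^2\lesssim\rho^4,
\eeq
for every vector $g$ and every $m$.

The slope $T(S)=\partial U/\partial\theta_1$ is itself of the form $\langle S,QS\rangle+\Real\langle g,S\rangle+{\rm const}$. It cannot be constant, so we normalize its variance in pure noise, $\|Q\|_2^2+\|g\|^2/2$, to one. Applying the first bound in (\ref{sieve}) to each row of $Q$ gives $\sum_m\|Qh_m\|^2\lesssim\rho^2$. The second bounds the row sums of the Gram matrix of the operators $h_mh_m^\dagger$, so $\sum_m|\langle h_m,Qh_m\rangle|^2\lesssim\rho^4$. Now
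\beq
T(W+h_m)-T(W)=\langle h_m,Qh_m\rangle+2\Real\langle Qh_m,W\rangle+\Real\langle g,h_m\rangle .
\eeq
Hence there is an $m$ of each sign for which this difference has mean square $O((\rho^4+\rho^2)/N)$.

By the Carbery-Wright inequality~\cite{CW}, a polynomial of degree two in Gaussian variables with unit variance satisfies $P(|T|\le\epsilon)\le C\sqrt\epsilon$. Combine this with Chebyshev's inequality. If $\rho^2/\sqrt N$ is below a small constant, then for both values of $m$ the signs of $T(W+h_m)$ and $T(W)$ agree with probability at least $7/8$. So $T(W)$ is positive with probability at least $5/8$ and negative with probability at least $5/8$, which is impossible. \done

\subsection{The Sky Position and the Full Likelihood.}
We now take $K=1$ and let $h$ be one of the templates (\ref{model}). Write $\vartheta=(\theta,\bk,H/\rho)$, using a local chart on the sphere and a smooth transverse frame for $H$. For a non-spinning binary these are nine real parameters. The Fisher matrix is $\Gamma=2\Real\langle\partial_\vartheta h,\partial_\vartheta h\rangle$.

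\begin{theorem}\label{th:two}
Assume (\ref{A2}), (\ref{A3}) and conditions (a)--(c), with $\eta$ small enough. With probability at least $1-e^{-\ell}$ the following holds for every $0<\epsilon<1$.
\begin{enumerate}
\item After $O(N\ln^2N+N\ln(1/\epsilon))$ operations, every global maximizer of the likelihood, over $\theta\in\Theta$, the whole sky and all $H$, is within $\epsilon$ of one of the two returned points.
\item If $\zeta=0$ and $\theta_0$ is at least unit distance from the boundary of $\Theta$, one of the two points is within $\epsilon$ of a local maximum $\widehat\vartheta$ with
\beq\label{fisher}
\widehat\vartheta-\vartheta_0=2\Gamma^{-1}\Real\langle\partial_\vartheta h,W\rangle+O\left((\ell+\ln n)/\rho^2\right).
\eeq
The first term is Gaussian with covariance $\Gamma^{-1}=O(\rho^{-2})$.
\end{enumerate}
\end{theorem}

We count one operation for evaluating a template in one bin, or for a projection onto $\Theta$. Two points are kept because only the Doppler phase and the armlength terms distinguish a source from its antipode, and both can be weak. The proof rests on the following property of the LISA orbit.

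\begin{lemma}\label{le:sky}
Let $H\ne0$ and $G$ be symmetric and traceless, with $H\bk=0$.
\begin{enumerate}
\item $\Real(H^\dagger H)=\frac12|H|^2(I-\bk\bk^T)$, where $|H|$ is the Frobenius norm.
\item If $F_+(\alpha;H)F_-(\alpha;G)=F_-(\alpha;H)F_+(\alpha;G)$ on an interval of $\alpha$, then $G$ is a multiple of $H$.
\item Under the assumptions of Theorem~\ref{th:two}, every template satisfies $|H|\lesssim\|wh\|\le\|h\|\lesssim|H|$. Moreover $\Gamma\gtrsim\rho^2I$ wherever $|H|$ is comparable to $\rho$.
\end{enumerate}
\end{lemma}

\pf In the plane transverse to $\bk$, the rows of $H$ are $(p,q)$ and $(q,-p)$. The diagonal entries of $H^\dagger H$ are $|p|^2+|q|^2$ and the others are imaginary. This proves (i).

For (ii), introduce the null vector ${\bf m}(\xi)=\left((1-\xi^2)/2,\ i(1+\xi^2)/2,\ \xi\right)^T$ and the quartic polynomial $P_H(\xi)={\bf m}^TH{\bf m}$. If $P_H$ vanishes identically then $H$ vanishes on the null cone, so it is a multiple of the identity, and hence zero. Multiplying out (\ref{antenna}) with $\xi=-e^{i\alpha}/\sqrt3$ gives ${\bf u}_+=\frac32{\bf m}(\xi)$ and ${\bf u}_-=-\frac12e^{-2i\alpha}{\bf m}(-3\xi)$. Thus
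\beq
F_+(\alpha;H)=\frac94P_H(\xi),\qquad F_-(\alpha;H)=\frac14e^{-4i\alpha}P_H(-3\xi).
\eeq
The hypothesis says that $P_H(\xi)P_G(-3\xi)=P_H(-3\xi)P_G(\xi)$ on an arc, and therefore identically. The rational function $P_G/P_H$ is then invariant under $\xi\to-3\xi$. It takes one value infinitely often, so it is constant, and $G$ is a multiple of $H$.

For (iii) we use compactness. Take $|H|=1$. The envelopes allowed by (a) have compact closure in the uniform norm, and each function in the closure is non-zero on some interval where $w\ne0$. The functions $\alpha_\theta$ allowed by (b) lie, modulo $2\pi$, in a compact set of non-constant analytic functions. The remaining data $\omega$, $\bk$ and $H$ also lie in compact sets. Replacing sums by integrals, and dropping $R$ and the $\theta$ derivatives of $\chi$, $b$ and $\alpha$, causes errors $O(\eta)$. It is therefore enough to show that the limiting integrals never vanish.

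For $\|wh\|$ this holds because $P_H$ has finitely many zeros. For $\Gamma$, a null direction $(\dot\theta,\dot\bk,\dot H)$ would satisfy
\beq
F(\alpha;\dot H)+i\left(\sum_i\dot\theta_iz^{\gamma_i}+\omega\,\dot\bk\cdot\br\right)F(\alpha;H)=0
\eeq
on an interval. By (ii), $\dot H=sH$ for some complex $s$. Differentiating $H\bk=0$ gives $H\dot\bk=0$. Since $\dot\bk$ is real and orthogonal to $\bk$, part (i) gives $\dot\bk=0$. Then $s+i\sum_i\dot\theta_iz^{\gamma_i}=0$ on an interval, so $s=0$ and $\dot\theta=0$. \done

\noindent{\it Proof of Theorem~\ref{th:two}.} By Lemma~\ref{le:sky}(iii) we may enlarge $\Lambda$ once so that (\ref{A1}) holds for all the normalized amplitudes that occur below. We use the event (\ref{noise}) for three sets of families, whose indices are specified by deterministic ranges.
\begin{itemize}
\item The first is (\ref{family}).
\item The second consists of the block diagonal matrices that define ${\cal M}$, indexed by $\theta/N$ and a unit tensor $G$. The subtracted term in (\ref{null}) is exactly their trace.
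\item The third consists of the traceless matrices $\widehat aQ_\Psi\widehat a^\dagger$ of Stage 3. These have the extra indices $\widehat\bk$, $\widehat H$ and $\theta^{(1)}-\theta_0$, with $|\theta^{(1)}-\theta_0|\le2\lambda_*$.
\end{itemize}
The dependence on each new index is Lipschitz in operator norm with a bounded constant, so the hypotheses of Lemma~\ref{le:noise} hold. We also require that
\beq\label{linear}
|\langle g,W\rangle|\lesssim\sqrt L\lesssim\eta\rho,\qquad L=\ell+\ln n,
\eeq
whenever $g$ is a template with $|H|=1$, or one of its first two derivatives. These vectors are Lipschitz with constant $O(N)$ in $(\theta/N,\bk,H)$. So (\ref{linear}) follows from the chaining in Lemma~\ref{le:noise}, started at mesh $1/n$. All these events hold together with probability at least $1-e^{-\ell}$, and the rest of the proof is deterministic.

Call a template $\bar h$ a {\it reference} if $\|\bar h-h\|\le C\sqrt\eta\,\rho$. The true signal is a reference. So is any global maximizer. Indeed $\|S-\bar h\|\le\|S-h\|$ and (\ref{linear}) give
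\beq
\|\bar h-h\|^2\le2\Real\langle\bar h-h,\zeta+W\rangle\lesssim\eta\rho\|\bar h-h\|+\eta\rho^2 .
\eeq
Fix a reference, with parameters $(\bar\theta,\bar\bk,\bar H)$. Then $\mu=\bar h+O(\sqrt\eta\,\rho)$. In each of the quadratic forms above we may therefore replace $S$ by $\bar h$, after subtracting the trace, at a cost $O(\sqrt\eta\,\rho^2)$. We follow the four stages in turn.

In Stage 1, the proof of Theorem~\ref{th:one} applies with $\bar h$ in the role of the signal. Hence $|\theta^{(1)}-\bar\theta|\le2\lambda_*$. By (b) and (c), the functions $\alpha$ and $b$ at these two points differ by $O(\eta)$.

In Stage 2, the factors $e^{i\Psi}$ and the Doppler phase are common to both channels and cancel. Up to an error $O(\sqrt\eta\,\rho^2)$, the form ${\cal M}$ equals
\beq
\int b^2\left|F_+(\alpha;\bar H)F_-(\alpha;G)-F_-(\alpha;\bar H)F_+(\alpha;G)\right|^2dx .
\eeq
By Lemma~\ref{le:sky}(ii) the kernel of this form is spanned by $\bar H$. By the compactness used in Lemma~\ref{le:sky}(iii), its second eigenvalue is at least $c\rho^2$. An eigenvector moves by at most a constant times the perturbation divided by the gap. So $\widehat H$ is within $O(\sqrt\eta)$ of $\bar H/|\bar H|$, up to a phase. By Lemma~\ref{le:sky}(i), one of $\pm\widehat\bk$ is within $O(\sqrt\eta)$ of $\bar\bk$. We follow this choice of sign.

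In Stage 3, $\widehat a^\dagger\bar h$ is within $O(\sqrt\eta\,\rho)$ of a constant multiple of $b^2|F(\alpha;\bar H)|^2e^{i\Psi_{\bar\theta}}$, whose amplitude is real. The region searched contains $\bar\theta$ and lies within $4\lambda_*$ of it. By Lemma~\ref{le:clean}, the Hessian of the statistic there is bounded above and below by multiples of $\rho^2$, and its gradient at $\bar\theta$ is $O(\sqrt\eta\,\rho^2)$. Its minimizer is therefore within $O(\sqrt\eta)$ of $\bar\theta$. Projected gradient descent converges geometrically on a smooth strongly convex function, at a rate set by the condition number~\cite{Bubeck}. A number of steps independent of $N$ thus reaches this accuracy.

In Stage 4, the least squares fit gives $H=\bar H+O(\sqrt\eta\,\rho)$, by Lemma~\ref{le:sky}(iii) and (\ref{linear}). The starting point is thus within $O(\sqrt\eta)$ of $\bar\vartheta$. The Hessian of the log-likelihood is
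\beq\label{hess}
-\Gamma(\vartheta)+2\Real\langle\partial^2_\vartheta h(\vartheta),S-h(\vartheta)\rangle .
\eeq
Within $2r_0$ of $\bar\vartheta$ the second term is $O((r_0+\sqrt\eta)\rho^2)$. Choose $r_0$ to be a small constant, and then $\sqrt\eta$ much smaller. By Lemma~\ref{le:sky}(iii), the log-likelihood is strongly concave with bounded condition number on the region searched, and this region contains $\bar\vartheta$. The ascent reaches the unique maximum in the region to accuracy $\epsilon$ in $O(1+\ln(1/\epsilon))$ steps. The ascent for the other sign is stopped after the same number of steps.

If the reference is a global maximizer, the maximum found is $\bar\vartheta$ itself. Stage 1 takes $O(\ln N)$ FFTs, Stage 2 takes $O(N)$ operations, Stage 3 takes a bounded number of FFTs, and each step of Stage 4 takes $O(N)$ operations. This proves (i).

For (ii), take the true signal as the reference. The gradient of the log-likelihood at $\vartheta_0$ is $2\Real\langle\partial_\vartheta h,W\rangle=O(\rho\sqrt L)$. By strong concavity the maximum $\widehat\vartheta$ is within $O(\sqrt L/\rho)$ of $\vartheta_0$, and so is an interior point. Between these two points, (\ref{hess}) equals $-\Gamma(\vartheta_0)+O(\rho\sqrt L)$. Setting the gradient at $\widehat\vartheta$ to zero gives (\ref{fisher}). The covariance of $2\Real\langle\partial_\vartheta h,W\rangle$ is $\Gamma$, which gives the last statement. \done

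\section{Conclusion.}
For a loud inspiral, secondary extrema can be avoided by changing the statistic. Once $\rho^2$ exceeds a constant times $\sqrt N$, the spread in time of the de-chirped data has a single minimum across the prior, and no quadratic statistic can slope towards the source at a lower order of SNR. The annual motion of LISA then fixes the line of sight algebraically. The global MLE, which Reference~\cite{CP} sought with tens of thousands of annealed steps, is reached with a logarithmic number of FFTs and with a bound on the probability of failure.

The results have limits. They assume a known Gaussian noise spectrum and a stationary phase signal on a band of fixed ratio, so they do not cover the merger. Theorem~\ref{th:one} allows spins and modulations, but Theorem~\ref{th:two} needs a fixed polarization and a small armlength correction. Below the threshold a bank or a hierarchy is still required. We have also not evaluated the constants. A year of data below 2~mHz has about $6\times10^4$ bins, whose square root is about $250$, while the squared SNR reported for Challenge 1.2.2 was about $10^4$. This suggests that such sources may lie in the regime treated here, but it does not prove it. The natural next step is to tune $\tau_0$ and run the four stages on the challenge data.

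\section*{References}
\begin{thebibliography}{99}
\bibitem{LISA} Amaro-Seoane~P et al., arXiv:1702.00786 (2017).
\bibitem{CP} Cornish~N~J \& Porter~E~K, gr-qc/0701167 (2007).
\bibitem{jks} Jaranowski~P, Kr\'olak~A \& Schutz~B~F, Phys. Rev. D {\bf 58}, 063001 (1998).
\bibitem{CS} Cornish~N~J \& Shuman~K, Phys. Rev. D {\bf 101}, 124008 (2020).
\bibitem{C22} Cornish~N~J, Phys. Rev. D {\bf 105}, 044007 (2022).
\bibitem{Katz} Katz~M~L, Phys. Rev. D {\bf 105}, 044055 (2022).
\bibitem{DBM} Deng~S, Babak~S \& Marsat~S, arXiv:2504.11322 (2025).
\bibitem{SBI} Srinivasan~R, Copparoni~L, Pitte~C, Barausse~E \& Trotta~R, arXiv:2611.26411 (2026).
\bibitem{BM} Bandopadhyay~D \& Moore~C~J, arXiv:2305.18048 (2023); arXiv:2408.13170 (2024).
\bibitem{FWM} Fu~Y, Wang~Y \& Mohanty~S~D, arXiv:2407.10797 (2024).
\bibitem{KZ} Kumar~P \& Zackay~B, arXiv:2607.07700 (2026).
\bibitem{Chua} Chua~A~J~K, arXiv:2205.08702 (2022).
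\bibitem{EMRI} \emph{A New Detection Statistic for EMRI searches}, arXiv:2612.40252.
\bibitem{LM} van Leeuwen~T \& Mulder~W~A, Geophys. J. Int. {\bf 182}, 1383 (2010).
\bibitem{WG} Warner~M \& Guasch~L, Geophysics {\bf 81}, R429 (2016).
\bibitem{Symes24} Symes~W~W, arXiv:2402.17696 (2024).
\bibitem{Fienup} Fienup~J~R, Opt. Lett. {\bf 25}, 221 (2000).
\bibitem{Symes} Symes~W~W, arXiv:2110.15494 (2021).
\bibitem{PF} Peleg~S \& Friedlander~B, IEEE Trans. Signal Process. {\bf 43}, 1901 (1995).
\bibitem{XLTK} Xu~G, Liu~H, Tong~L \& Kailath~T, IEEE Trans. Signal Process. {\bf 43}, 2982 (1995).
\bibitem{GT} G\"ursel~Y \& Tinto~M, Phys. Rev. D {\bf 40}, 3884 (1989).
\bibitem{BIOPS} Buonanno~A, Iyer~B~R, Ochsner~E, Pan~Y \& Sathyaprakash~B~S, Phys. Rev. D {\bf 80}, 084043 (2009).
\bibitem{cutler} Cutler~C, Phys. Rev. D {\bf 57}, 7089 (1998).
\bibitem{RCP} Rubbo~L~J, Cornish~N~J \& Poujade~O, Phys. Rev. D {\bf 69}, 082003 (2004).
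\bibitem{MBD} Marsat~S, Baker~J~G \& Dal Canton~T, Phys. Rev. D {\bf 103}, 083011 (2021).
\bibitem{Goffin} Goffin~J~L, Math. Program. {\bf 13}, 329 (1977).
\bibitem{Vershynin} Vershynin~R, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{MV} Montgomery~H~L \& Vaughan~R~C, Mathematika {\bf 20}, 119 (1973).
\bibitem{CW} Carbery~A \& Wright~J, Math. Res. Lett. {\bf 8}, 233 (2001).
\bibitem{Bubeck} Bubeck~S, Found. Trends Mach. Learn. {\bf 8}, 231 (2015).
\end{thebibliography}
\end{document}
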